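\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,ytableau}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Grid}[1]{\operatorname{Grid}(#1)}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wN}{\mathsf{N}}
\newcommand{\wS}{\mathsf{S}}
\newcommand{\wE}{\mathsf{E}}
\newcommand{\wW}{\mathsf{W}}

\title{Counting rook placements on permutation grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rook placements on the crossword grid of a permutation are alternating sign matrices whose $-1$ entries are prescribed by that permutation. We prove a variational principle for their number. We deduce that almost every $n\times n$ permutation grid admits $(2n)!\,\pi^{-4n}e^{o(n)}$ rook placements, and that the maximum number is $n!^2\sigma^{-2n}e^{o(n)}$ for a constant $\sigma\in[\pi,4.2)$ defined by an entropy minimization. The maximizers conjectured by Lewis and Won fall short of both quantities by a superexponential factor. We also determine every odd count modulo $4$, and show that almost every positive integer is the number of rook placements on some permutation grid. This disproves a second conjecture of Lewis and Won.
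\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (ASM) is a square matrix in which the nonzero entries of every row and column read $1,-1,1,\dots,-1,1$. The total number of ASMs of a given size has been known since the work of Zeilberger \cite{zei} and Kuperberg \cite{kup}. Much less is known about how many ASMs have their $-1$s in prescribed positions. A natural first case is that these positions form a permutation. For $w\in S_n$, let $Z(w)$ be the number of $(n+2)\times(n+2)$ ASMs whose $-1$s are exactly the entries $(i+1,w(i)+1)$.

Brualdi and Kim \cite{bk} showed that $Z(w)\ge1$ and studied when equality holds. Lewis and Won \cite{lw} arrived at the same numbers from crossword puzzles: $Z(w)$ counts the ways to put exactly one rook in each word of the grid whose black squares are given by $w$, as in Figure~\ref{fig:195}. They proved that $Z(w)=1$ exactly when the Robinson--Schensted shape of $w$ is a hook, and they asked for the asymptotics of $r(n)=\max_{w\in S_n}Z(w)$ \cite[Question 3.13]{lw}. Their computations for $n\le8$ led them to conjecture that the maximum is attained by a layered permutation of shape $(m,1,\dots,1,m)$ \cite[Conjecture 3.14]{lw}. They also conjectured that the values of $Z$ are all positive integers except $4$, $12$, and those congruent to $3$ modulo $4$ \cite[Conjecture 3.10]{lw}.

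\begin{figure}[ht]
\ytableausetup{boxsize=1.1em}
\[
\begin{ytableau}
*(white)&\bullet&*(black)&&&&\bullet&\\
\bullet&&&&&&*(black)&\bullet\\
*(black)&&&\bullet&&&&\\
&&\bullet&*(black)&&\bullet&&\\
&&&\bullet&&&&*(black)\\
&&&&\bullet&*(black)&\bullet&\\
\bullet&*(black)&&&&\bullet&&\\
&\bullet&&&*(black)&&&\bullet
\end{ytableau}
\]
\caption{One of the $195$ rook placements on the grid of $3\,7\,1\,4\,8\,6\,2\,5$.}
\label{fig:195}
\end{figure}

Large grids turn out to behave quite differently from small ones. Our main result (Theorem~\ref{thm:var}) determines, up to a factor $e^{o(n)}$, the largest value of $Z(w)$ among permutations with a given limit shape. The resulting variational problem can be solved exactly for the uniform shape, and we obtain (Theorem~\ref{thm:random})
\[
Z(w)=\frac{(2n)!}{\pi^{4n}}\,e^{o(n)}\qquad\text{for almost all } w\in S_n.
\]
Optimizing over shapes gives (Theorem~\ref{thm:max})
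\[
r(n)=\frac{n!^2}{\sigma^{2n}}\,e^{o(n)},\qquad \pi\le\sigma<4.2.
\]
We characterize $\sigma$ and the limit shapes of asymptotic maximizers variationally, but we do not find them in closed form. The conjectured maximizers admit superexponentially fewer placements than a random permutation does, and they fail to be optimal for every $n\ge51$ (Proposition~\ref{prop:51}). The second conjecture fails as well. Although $Z(w)\equiv1\pmod4$ for every Baxter permutation (Corollary~\ref{cor:baxter}), the set of values of $Z$ has natural density $1$ (Theorem~\ref{thm:density}).

Several of our tools come from earlier work. Counting bijections by their coarse shape is the method behind the large deviation principle for random permutations \cite{tra,kkrw}, and the link between perfect matchings and entropy in graphs of large minimum degree is due to Cuckler and Kahn \cite{ck}. Our graphs have vertices of very small degree, so the main difficulty is to complete a nearly perfect matching. One of our two ways of doing so uses short augmenting paths, as in Jerrum and Sinclair \cite{js}. Layers of geometrically growing size appear in the work of Morales, Pak, and Panova on Schubert polynomials \cite{mpp}. Row reduction of permanents modulo powers of $2$ goes back to Valiant \cite{val}.

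The paper is organized as follows. Section~\ref{sec:partial} fixes notation and proves the two completion lemmas. Section~\ref{sec:large} contains the variational principle and its consequences. Section~\ref{sec:values}, which is independent of these results, concerns the set of values of $Z$. Section~\ref{sec:questions} lists some open problems.

\section{Partial rook placements on permutation grids}
\label{sec:partial}

For $w\in S_n$, let $\Grid{w}$ be the $n\times n$ array in which the squares $(i,w(i))$, in matrix coordinates, are black and all others are white. The white squares in the row of a black square form its \emph{west} and \emph{east words}, and those in its column form its \emph{north} and \emph{south words}. The former are \emph{across words} and the latter are \emph{down words}. There are $2n$ words of each kind, two of which are empty.

A \emph{partial placement} is a set of white squares, called \emph{rooks}, no two of which lie in the same word. Equivalently, it matches some across words with down words that they meet. Its \emph{defect} is $2n$ minus the number of rooks, and a word without a rook is \emph{free}. A \emph{rook placement} is a partial placement in which only the empty words are free, that is, one of defect $2$.

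We write $Z_h(w)$ for the number of partial placements of defect $h$. Replacing black squares by $-1$ and rooks by $1$ and adding a border shows that $Z(w)=Z_2(w)$ \cite[Proposition 3.1 and Remark 3.2]{lw}. We will use the fact that $Z(w)\ge1$ for all $w$ \cite[Proposition 3.3]{lw}.

Our first lemma completes partial placements by enlarging the grid.

\begin{lemma}\label{lem:frame}
Let $w\in S_n$ and $h\ge2$. By adding rows and columns around $\Grid{w}$, one can obtain the grid of a permutation $w'\in S_{n+h+2}$ with $Z(w')\ge Z_h(w)/h^2$.
\end{lemma}

\begin{proof}
Suppose a partial placement of defect $h$ has $t$, $b$, $l$, and $r$ free north, south, west, and east words. These numbers are positive, because of the empty words, and $t+b=l+r=h$. Fix the quadruple that occurs most often; it accounts for at least $Z_h(w)/h^2$ partial placements. Choose a $2\times2$ matrix of nonnegative integers with row sums $t-1,b-1$ and column sums $l-1,r-1$.

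Let $a$ be the northwest entry of this matrix. Attach an antidiagonal block of size $a+1$ at the northwest corner of the grid, using new rows and columns. The east words of the block meet all the old north words, and its south words meet all the old west words. Match them with $a+1$ free north words and $a+1$ free west words. Then put a rook directly above each black square of the block other than the highest. Just one north word and one west word of the block remain free, so $t$ and $l$ have each decreased by $a$.

Perform the reflected construction at each of the other three corners in turn. At the end $t=b=l=r=1$, so we have a rook placement, and we have added $(h-2)+4$ black squares. The new rooks lie outside the old grid, so different partial placements give different rook placements.
\end{proof}

The case $a=0$ of this construction shows that attaching one black square at a corner never decreases $Z$. Our second lemma completes partial placements without changing the grid.

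\begin{lemma}\label{lem:absorb}
If $n\ge2$ and $w\in S_n$ has no monotone subsequence of length greater than $L$, then
\[
Z_h(w)\le Z(w)\exp\big(C(h+L)\ln^2n\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
In this proof we discard the empty words, leaving $N=2n-2$ of each kind. Put $D=4L+2$. We claim that if no word in a set $X$ of across words meets a word in a set $Y$ of down words, then
\begin{equation}\label{eq:expand}
|X|+|Y|+\min(|X|,|Y|)\le N+D.
\end{equation}

For a black square $p$, let $x_p$ and $y_p$ be the numbers of its words in $X$ and in $Y$. If $p$ is northeast of $q$, then the west word of $p$ meets the north word of $q$. So the black squares with west word in $X$ and north word in $Y$ form a monotone subsequence. The same holds for the other three pairs of directions, and hence $\sum_p x_py_p\le4L$.

If $x_p=2$ for some $p$, then $y_q\le1$ for all $q\neq p$, because the row of $p$ meets the column of $q$. In this case $(2-x_q)(1-y_q)\ge0$ for every $q$, and summing gives $|X|+2|Y|\le2n+4L$. Otherwise $(1-x_q)(2-y_q)\ge0$ for every $q$, and $2|X|+|Y|\le2n+4L$. This proves \eqref{eq:expand}.

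Now take a partial placement whose set $X_0$ of free across words has size $k\ge1$. Given $X_i$, let $Y_i$ be the set of down words that meet no word of $X_i$. If some down word outside $Y_i$ is free, stop. Otherwise let $X_{i+1}$ consist of $X_0$ and the partners of the down words outside $Y_i$, so that $|X_{i+1}|=k+N-|Y_i|$.

Since a rook placement exists, we have $|X_i|+|Y_i|\le N$, and so $|X_{i+1}|\ge|X_i|+k$. Thus only $O(D/k+1)$ steps have $|X_i|\notin[2D,N-2D]$. By \eqref{eq:expand}, every step satisfies
\[
|X_{i+1}|-D\ge2(|X_i|-D)\qquad\text{or}\qquad N-D-|X_{i+1}|\le\tfrac12(N-D-|X_i|),
\]
so there are $O(\ln n)$ other steps. When the process stops, we have found an augmenting path of length $O(L/k+\ln n)$.

Switching along this path gives a partial placement with one more rook, from which the original can be recovered once the path is known. Hence
\[
Z_{k+2}(w)\le Z_{k+1}(w)\cdot(2N)^{O(L/k+\ln n)}.
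\]
Multiplying these inequalities for $1\le k\le h-2$ proves the lemma.
\end{proof}

\section{Large permutation grids}
\label{sec:large}

In this section, we pass to a continuous limit in which words become rays in the unit square. We first prove the variational principle, and then apply it to random grids and to extremal ones.

\subsection{A variational principle}

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals \cite{hkmrs}. For $w_n\in S_n$, we write $w_n\to\mu$ if the uniform measure on the points $(w_n(i)/n,\,i/n)$ converges weakly to $\mu$. Thus $x$ increases to the east and $y$ increases to the south. Every sequence $w_n\in S_n$ has a subsequence converging to a permuton. A \emph{$\mu$-random} permutation is the one determined by the relative positions of $n$ independent points with law $\mu$; it converges to $\mu$ in probability.

Let $\Omega=[0,1]^2\times\{-,+\}$, and let $\nu$ be the product of $\mu$ and the uniform measure on signs. We regard $(a,d)\in\Omega\times\Omega$ as a pair of rays. The \emph{across ray} $a=(x_a,y_a,\eps_a)$ points west or east, and the \emph{down ray} $d=(x_d,y_d,\eps_d)$ points north or south, according as the sign is $-$ or $+$. The rays meet, written $a\sim d$, if
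\[
\eps_a(x_d-x_a)\ge0\qquad\text{and}\qquad\eps_d(y_a-y_d)\ge0.
\]
A \emph{continuous placement} on $\mu$ is a probability measure $\gamma$ on the closed set $\{a\sim d\}$ whose two marginals both equal $\nu$. If $\gamma$ has a density $f$ with respect to $\nu\times\nu$, put $I(\gamma)=\int\ln f\,d\gamma$; otherwise put $I(\gamma)=\infty$. Define
\[
I(\mu)=\inf\{I(\gamma):\gamma\text{ is a continuous placement on }\mu\}.
\]

Cut $[0,1]^2$ into a $K\times K$ array of equal cells. The \emph{type} of a ray consists of its sign and the cell in which it starts. We write $\nu_\alpha$ and $\gamma_{\alpha\beta}$ for the masses of a type and of a pair of types, and set
\[
I_K(\gamma)=\sum_{\alpha,\beta}\gamma_{\alpha\beta}\ln\frac{\gamma_{\alpha\beta}}{\nu_\alpha\nu_\beta}.
\]
By standard properties of relative entropy, $I_K(\gamma)\le I(\gamma)$, and $I_{2^j}(\gamma)$ increases to $I(\gamma)$ as $j\to\infty$. Cell boundaries are $\mu$-null, so $I_K$ is weakly continuous on the compact set of continuous placements on $\mu$. In particular, the infimum $I(\mu)$ is attained whenever it is finite.

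We will use the following count twice. Take $n$ points, with $n_\alpha$ across rays of type $\alpha$ and $n_\beta$ down rays of type $\beta$. Disregarding whether rays meet, the number of ways to form $2n-h$ disjoint pairs, $N_{\alpha\beta}$ of which have type $(\alpha,\beta)$, is
\begin{equation}\label{eq:types}
\frac{\prod_\alpha n_\alpha!\,\prod_\beta n_\beta!}{R\,\prod_{\alpha,\beta}N_{\alpha\beta}!},\qquad 1\le R\le h!^2.
\end{equation}
Here $R$ is the product of the factorials of the numbers of unpaired rays of each type.

\begin{lemma}\label{lem:count}
Let $s\in\{1,2\}$, and let $\gamma$ be a continuous placement on $\mu$ whose density satisfies $\int|\ln f|^s\,d\gamma<\infty$. Then, with probability tending to $1$, a $\mu$-random $w\in S_n$ satisfies
\[
Z_h(w)\ge(2n)!\,e^{-2nI(\gamma)-o(n)}
\]
for a deterministic $h=o(n/\ln^sn)$.
\end{lemma}

\begin{proof}
Take $K=\lfloor n^{1/20}\rfloor$. By Hoeffding's inequality, with probability tending to $1$ the random points satisfy $|n_\alpha-2n\nu_\alpha|\le n^{2/3}$ for all types $\alpha$.

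Let $E$ be the set of pairs $(a,d)$ whose cells share a row or a column of the array. Then $(\nu\times\nu)(E)\le2/K$, so the hypothesis on $f$ gives
\[
\gamma(E)\le\frac{2}{\sqrt K}+\gamma\big(f>\sqrt K\big)=o(\ln^{-s}n).
\]
Outside $E$, whether two rays meet depends only on their types. Put $N_{\alpha\beta}=0$ for pairs of types in $E$, and $N_{\alpha\beta}=\max(0,\lfloor2n\gamma_{\alpha\beta}-n^{2/3}\rfloor)$ for the others. The row and column sums of this matrix are at most $n_\alpha$ and $n_\beta$. Every pairing counted by \eqref{eq:types} is then a partial placement, of defect
\[
h\le2n\gamma(E)+4K^4(n^{2/3}+1)=o(n/\ln^sn).
\]

Write $g(t)=t\ln t-t$. Since $N_{\alpha\beta}\le2n\gamma_{\alpha\beta}$, Stirling's formula shows that the logarithm of \eqref{eq:types} is at least
\[
\sum_\alpha g(2n\nu_\alpha)+\sum_\beta g(2n\nu_\beta)-\sum_{\alpha,\beta}g(2n\gamma_{\alpha\beta})-O\big((h+K^4n^{2/3})\ln n\big).
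\]
This equals $g(2n)-2nI_K(\gamma)-o(n)$, and $I_K(\gamma)\le I(\gamma)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:var}
Let $\mu$ be a permuton.
\begin{enumerate}
\item[(a)] If $w_n\to\mu$, possibly along a subsequence, then
\[
\limsup\frac1{2n}\ln\frac{Z(w_n)}{(2n)!}\le-I(\mu).
\]
\item[(b)] There are permutations $w_n\in S_n$, one for each $n$, such that $w_n\to\mu$ and
\[
\lim_{n\to\infty}\frac1{2n}\ln\frac{Z(w_n)}{(2n)!}=-I(\mu).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Pass to a subsequence along which the upper limit is a limit, and call it $-J$. Fix $K$, and sort the rook placements on $\Grid{w_n}$ by their matrices $(N_{\alpha\beta})$. There are only polynomially many classes. Choose a placement in a largest class, and consider the uniform measure on its $2n-2$ pairs of rays. Along a further subsequence, these measures converge to a continuous placement $\gamma^K$ on $\mu$. Then $n_\alpha/2n\to\nu_\alpha$ and $N_{\alpha\beta}/2n\to\gamma^K_{\alpha\beta}$. The size of the class is at most \eqref{eq:types}, so Stirling's formula gives $I_K(\gamma^K)\le J$.

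It follows that $I_{2^i}(\gamma^{2^j})\le J$ whenever $i\le j$. A limit point $\gamma$ of the measures $\gamma^{2^j}$ therefore has $I_{2^i}(\gamma)\le J$ for all $i$. Hence $I(\mu)\le I(\gamma)\le J$.

(b) If $I(\mu)=\infty$, then any sequence converging to $\mu$ will do, by (a). Otherwise choose $\gamma$ with $I(\gamma)=I(\mu)$. Since $f\ln f$ is bounded below, Lemma~\ref{lem:count} applies with $s=1$. It provides permutations $v_m\in S_m$ and defects $h_m=o(m/\ln m)$ with $v_m\to\mu$ and $Z_{h_m}(v_m)\ge(2m)!\,e^{-2mI(\mu)-o(m)}$.

For large $n$, take the largest $m$ with $m+h_m+2\le n$; then $n-m=o(n/\ln n)$. Apply Lemma~\ref{lem:frame} to $v_m$, and attach black squares at a corner until the size is $n$. The resulting permutations $w_n$ converge to $\mu$. Since $(2n)!/(2m)!=e^{o(n)}$, they satisfy $Z(w_n)\ge(2n)!\,e^{-2nI(\mu)-o(n)}$. Part (a) gives the matching upper bound.
\end{proof}

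\subsection{Random permutation grids}

Lower bounds on $I(\mu)$ come from test functions. Suppose that $\phi$ and $\psi$ are positive functions on $\Omega$ whose logarithms are bounded below by $\nu$-integrable functions, and that $\phi(a)\psi(d)$ has integral $1$ over $\{a\sim d\}$ with respect to $\nu\times\nu$. For a continuous placement with density $f$, Jensen's inequality gives $\int\ln(\phi\psi/f)\,d\gamma\le0$. Hence
\begin{equation}\label{eq:dual}
I(\mu)\ge\int\ln\phi\,d\nu+\int\ln\psi\,d\nu.
\end{equation}

Our test functions are built from
\[
F_-(t)=\sin^2\frac{\pi t}2,\qquad F_+(t)=\cos^2\frac{\pi t}2,\qquad \rho(t)=F_-'(t)=\pi\sin\frac{\pi t}2\cos\frac{\pi t}2.
\]
Since $\int_0^1\ln\sin(\pi t/2)\,dt=-\ln2$, we have
\begin{equation}\label{eq:logs}
\int_0^1\ln F_\pm(t)\,dt=-\ln4,\qquad\int_0^1\ln\rho(t)\,dt=\ln\frac\pi4.
\end{equation}
For $t,u\in(0,1)$, let $\kappa_\eps(t,u)=\rho(u)/F_\eps(t)$ if $\eps(u-t)\ge0$, and let $\kappa_\eps(t,u)=0$ otherwise. Clearly $\int_0^1\kappa_\eps(t,u)\,du=1$. The reason for this choice of functions is that $\kappa$ is also stochastic in the other direction:
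\begin{equation}\label{eq:stochastic}
\frac12\sum_{\eps}\int_0^1\kappa_\eps(t,u)\,dt=\frac{\rho(u)}{\pi}\Big(\cot\frac{\pi u}2+\tan\frac{\pi u}2\Big)=1.
\end{equation}

\begin{theorem}\label{thm:random}
If $w$ is uniformly random in $S_n$, then $\big(Z(w)/(2n)!\big)^{1/n}\to\pi^{-4}$ in probability.
\end{theorem}

\begin{proof}
Let $\mu$ be Lebesgue measure, so that $w$ is $\mu$-random, and put
\[
f(a,d)=\kappa_{\eps_a}(x_a,x_d)\,\kappa_{\eps_d}(y_d,y_a).
\]
This vanishes unless $a\sim d$. The three coordinates of a ray are independent under $\nu$. So the two identities for $\kappa$ show that $f$ integrates to $1$ in $d$ for fixed $a$, and in $a$ for fixed $d$. Thus $f$ is the density of a continuous placement $\gamma$.

For $a\sim d$ we have $f(a,d)=\phi(a)\psi(d)$, where
\[
\phi(a)=\frac{\rho(y_a)}{F_{\eps_a}(x_a)},\qquad\psi(d)=\frac{\rho(x_d)}{F_{\eps_d}(y_d)}.
\]
By \eqref{eq:logs}, both $\ln\phi$ and $\ln\psi$ have mean $\ln\pi$. Therefore $I(\gamma)=2\ln\pi$, and \eqref{eq:dual} shows that $I(\mu)=2\ln\pi$. The upper bound now follows from Theorem~\ref{thm:var}(a).

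For the lower bound, note that $\ln\phi$ and $\ln\psi$ are square integrable. By Lemma~\ref{lem:count} with $s=2$, with probability tending to $1$ we have $Z_h(w)\ge(2n)!\,\pi^{-4n}e^{-o(n)}$, where $h=o(n/\ln^2n)$. The expected number of monotone subsequences of length $L=\lceil3\sqrt n\rceil$ is $2\binom nL/L!$, which tends to $0$. So with probability tending to $1$, Lemma~\ref{lem:absorb} gives $Z(w)\ge Z_h(w)e^{-o(n)}$.
\end{proof}

\subsection{The maximum number of placements}

A \emph{layered} permutation of shape $(m_1,m_2,\dots)$ is one whose grid has antidiagonal blocks, or \emph{layers}, of sizes $m_1,m_2,\dots$ along its main diagonal. The east words of a layer meet the north words of all later layers, and its south words meet their west words. Within a layer, the west word of a black square meets the north word of every lower black square.

Given a partition of a layer of size $m$ into $j$ sets, we may therefore match the west word of each square with the north word of the next square in its set. This leaves $j$ north words and $j$ west words free. The number of such partitions is the Stirling number $S(m,j)$.

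\begin{theorem}\label{thm:max}
The function $I$ attains its minimum on the set of permutons. If $\sigma=\frac12\exp(\min_\mu I(\mu))$, then
\[
r(n)=n!^2\,\sigma^{-2n}e^{o(n)}\qquad\text{and}\qquad\pi\le\sigma<4.2.
\]
The minimizers of $I$ are exactly the limits of sequences $w_n$ with $Z(w_n)=r(n)e^{-o(n)}$.
\end{theorem}

\begin{proof}
Choose maximizing permutations along a subsequence that realizes the upper limit of $\frac1{2n}\ln(r(n)/(2n)!)$ and converges to a permuton $\mu_0$. By Theorem~\ref{thm:var}, this upper limit is at most $-I(\mu_0)$, while the lower limit is at least $-I(\mu)$ for every $\mu$. So $\mu_0$ is a minimizer and the limit is $-I(\mu_0)$. Since $(2n)!=4^nn!^2e^{o(n)}$, we obtain the formula for $r(n)$. The description of the minimizers also follows from Theorem~\ref{thm:var}. It remains to bound $\sigma$.

Let $\mu$ be any permuton with $I(\mu)<\infty$. Put $\psi(d)=1/F_{\eps_d}(y_d)$ and $\Psi(a)=\int_{d\sim a}\psi\,d\nu$. The function $\Psi$ is positive almost everywhere, since some continuous placement has a density. Because $\mu$ has uniform marginals, \eqref{eq:stochastic} gives
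\[
\Psi(x,y,-)+\Psi(x,y,+)=\frac1{\rho(y)}.
\]
Take $\phi=1/\Psi$. Then $\phi\ge\rho(y)$, and by the AM--GM inequality the average of $\ln\phi(x,y,\eps)$ over the two signs is at least $\ln(2\rho(y))$. Now \eqref{eq:dual} and \eqref{eq:logs} give
\[
I(\mu)\ge\ln2+\ln\frac\pi4+\ln4=\ln(2\pi),
\]
so $\sigma\ge\pi$.

For the other bound, let $m_i=8^i$, $k=m_t$, and $s=m_0+\dots+m_t$. For $n\ge2s$, let $w\in S_n$ be layered of shape
\[
(m_0,m_1,\dots,m_t,1,\dots,1,m_t,\dots,m_1,m_0).
\]
For $i=1,\dots,t$, partition the first layer of size $m_i$ into $m_{i-1}$ sets. Match its free north and west words with the east and south words of the previous layer, in $m_{i-1}!^2$ ways. After this, $k$ east words and $k$ south words are free. Each central layer of size $1$ uses one of each, in $k^2$ ways, and replaces them with its own. Treat the southeast end symmetrically, and match the remaining words in $k!^2$ ways. We obtain
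\[
Z(w)\ge k^{2(n-2s)}Q^2,\qquad Q=\prod_{i=1}^tm_i!\,m_{i-1}!\,S(m_i,m_{i-1}).
\]

The ratio $j!\,S(8j,j)/j^{8j}$ is the probability that $8j$ random balls occupy all of $j$ boxes. A Poisson number of balls with mean $7j$ does so with probability $(1-e^{-7})^j$, and by the Chernoff bound this number exceeds $8j$ with probability at most $e^{-0.06j}$. So the ratio is at least $e^{-0.001j-O(1)}$. Therefore
\[
\ln Q\ge\sum_{i=1}^tm_i\Big(2\ln m_i-1-\ln8-\frac{0.001}8\Big)-O(t)=2s\ln k-ck-O(t),
\]
where
\[
c=\frac{16}{49}\ln8+\frac87\Big(1+\ln8+\frac{0.001}8\Big)<4.199.
\]
Thus $Z(w)\ge k^{2n}e^{-2ck-O(t)}$. Taking $n=\lceil ck\rceil$, which exceeds $2s$, gives $Z(w)\ge n!^2c^{-2n}e^{-o(n)}$ as $t\to\infty$. Hence $\sigma\le c$.
\end{proof}

On the scale of Theorem~\ref{thm:max}, a random permutation has $\pi^2/2\approx4.93$ in place of $\sigma$, so it is exponentially far from optimal. The permutation of shape $(m,1,\dots,1,m)$ is much farther. By \cite[Proposition 3.15]{lw}, its number of rook placements is
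\[
G(n,m)=\sum_{k=1}^m\big(S(m,k)\,k^{n-2m}\,k!\big)^2.
\]
Since $k!\,S(m,k)\le k^m$, we have $G(n,m)\le m^{2(n-m)+1}$, and so $\max_mG(n,m)^{1/2n}=o(n)$. In contrast, $Z(w)^{1/2n}$ has order $n$ for almost all $w$. We can also give an explicit range in which the conjecture fails.

\begin{proposition}\label{prop:51}
For every $n\ge51$, we have $r(n)>\max_mG(n,m)$.
\end{proposition}

\begin{proof}
The proof of \cite[Proposition 3.16]{lw} shows that $G(n,m)<G(n,m+1)$ if $(1+1/m)^{n-2m}\ge m+1$, and that $G(n,m+1)\le G(n,m)$ if $(1+1/m)^{2(n-2m-1)}\le(3m+1)(m-1)/4$. For $n\ge51$, the first condition holds when $m\le11$, and the second holds when $n-2m\le4$. So the maximum is attained at some $m\ge12$ with $n-2m\ge3$.

Consider the permutation of shape $(m,1,\dots,1,m)$ in $S_{n-3}$. The north and west words of its first layer meet only each other, and their rooks are forced. Now prepend a layer of size $3$. These words may instead be matched by using a partition into three sets, in $3!^2S(m,3)$ ways. Hence
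\[
r(n)\ge36\,S(m,3)\,G(n-3,m)\ge\frac{36\,S(m,3)}{m^6}\,G(n,m).
\]
Finally, $36\,S(12,3)=3114936>12^6$. Since $S(m+1,3)\ge3S(m,3)$, it follows that $36\,S(m,3)>m^6$ for all $m\ge12$.
\end{proof}

\section{The set of rook placement counts}
\label{sec:values}

Let $\mathcal R$ be the set of all values of $Z$. We first give a formula for odd counts modulo $4$, which rules out the residue $3$ for a large class of permutations. We then show that $\mathcal R$ nevertheless has density $1$.

\subsection{Counts modulo 4}

We begin with a congruence for general permanents.

\begin{lemma}\label{lem:mod4}
Let $M$ be an $N\times N$ integer matrix with odd determinant, and let $V$ be the $\{0,1\}$-matrix with $MV^T$ congruent to the identity modulo $2$. Then
\[
\perm M\equiv1-N+\sum_{i,a}M_{ia}V_{ia}\pmod4.
\]
\end{lemma}

\begin{proof}
This holds for the identity matrix, and adding $\pm2$ to $M_{ia}$ changes both sides by $2V_{ia}$ modulo $4$. Row additions generate $GL_N(\mathbb F_2)$, so it suffices to show that adding row $j$ to row $i$ changes both sides equally.

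Put $T=\sum_aM_{ja}V_{ia}V_{ja}$, and note that $\sum_aM_{ja}V_{ia}$ is even. The operation replaces $V_{ja}$ by $V_{ja}+V_{ia}-2V_{ia}V_{ja}$. So the right side increases by $2\sum_aM_{ja}V_{ia}-2T\equiv2T$.

The left side increases by a permanent with two equal rows, which we expand along those rows. By Jacobi's theorem on minors, the minor complementary to rows $i,j$ and columns $a,b$ is $V_{ia}V_{jb}+V_{ib}V_{ja}$ modulo $2$. So, modulo $4$, the increase is
\[
2\sum_{a\ne b}M_{ja}M_{jb}V_{ia}V_{jb}\equiv2\Big(\sum_aM_{ja}V_{ia}\Big)\Big(\sum_bM_{jb}V_{jb}\Big)-2T\equiv2T.\qedhere
\]
\end{proof}

For $w\in S_n$ with $n\ge2$ and $v=w^{-1}$, define an $(n-1)\times(n-1)$ matrix $A$ by
\[
A_{ij}=\big([w(i)\le j]-[w(i+1)\le j]\big)\big([v(j)\le i]-[v(j+1)\le i]\big),
\]
where brackets denote indicators. This is the smaller ASM compatible with $w$ in the sense of Robbins and Rumsey \cite{rr}, although we will not need that fact.

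\begin{theorem}\label{thm:mod4}
The number $Z(w)$ is odd if and only if $\det A$ is odd. In that case, if $B$ is the $\{0,1\}$-matrix with $AB^T$ congruent to the identity modulo $2$, then
\[
Z(w)\equiv3-2n+\sum_{i,j}(1+A_{ij})B_{ij}\pmod4.
\]
\end{theorem}

\begin{proof}
Let $\wN_i,\wS_i$ be the down words of the black square in row $i$, and let $\wW_j,\wE_j$ be the across words of the black square in column $j$. The nonempty words fall into pairs $\mathcal D_i=\wS_i\cup\wN_{i+1}$ and $\mathcal A_j=\wE_j\cup\wW_{j+1}$, for $i,j\in[n-1]$. If $\alpha,\alpha',\beta,\beta'$ are the four indicators in the definition of $A_{ij}$, in order, then
\begin{equation}\label{eq:meet}
|\mathcal D_i\cap\mathcal A_j|=\alpha'\beta'+(1-\alpha')\beta+\alpha(1-\beta')+(1-\alpha)(1-\beta)=1+A_{ij}.
\end{equation}
The set $\mathcal A_j$ has one square in each column, so $|\wN_i\cap\mathcal A_j|+|\wS_i\cap\mathcal A_j|=1$. Since $\wN_1$ and $\wS_n$ are empty, \eqref{eq:meet} telescopes to
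\begin{equation}\label{eq:partialsums}
|\wN_{i+1}\cap\mathcal A_j|=\sum_{l\le i}A_{lj},\qquad|\wS_i\cap\mathcal A_j|=\sum_{l\ge i}A_{lj}.
\end{equation}
In particular, the columns of $A$ sum to $1$. By symmetry, so do its rows.

Let $M$ be the $\{0,1\}$-matrix recording which nonempty down words (rows) meet which nonempty across words (columns), so that $Z(w)=\perm M$. We work over $\mathbb F_2$. For a vector $x$, the sums of $Mx$ over the down words in column $j$ and in column $j+1$ differ by $x(\wE_j)-x(\wW_{j+1})$. So every vector in $\ker M$ has the form $\hat y$, where $\hat y(\wE_j)=\hat y(\wW_{j+1})=y_j$. By \eqref{eq:partialsums}, $M\hat y=0$ if and only if $Ay=0$. This proves the first claim.

Now suppose that $\det A$ is odd, and let $y$ be row $i$ of $B$. By \eqref{eq:partialsums}, $M\hat y$ is the indicator of $\{\wN_l:l>i\}\cup\{\wS_l:l\le i\}$. If $z_i$ is the indicator of the across words in row $i$, then $Mz_i$ is the indicator of $\{\wN_l:l>i\}\cup\{\wS_l:l<i\}$. Hence, in the notation of Lemma~\ref{lem:mod4}, the rows of $V$ indexed by $\wS_i$ and $\wN_{i+1}$ are $\hat y-z_i$ and $\hat y-z_{i+1}$.

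The word $\wS_i$ avoids row $i$ of the grid, and $\wN_{i+1}$ avoids row $i+1$. So each square of $\mathcal D_i\cap\mathcal A_j$ contributes $B_{ij}$ to the sum in Lemma~\ref{lem:mod4}. The result follows from \eqref{eq:meet}, with $N=2n-2$.
\end{proof}

Recall that $w$ is a \emph{Baxter permutation} if there are no indices $p<i<i+1<q$ with $w(i+1)<w(p)<w(q)<w(i)$ or $w(i)<w(q)<w(p)<w(i+1)$.

\begin{corollary}\label{cor:baxter}
If $w$ is a Baxter permutation, then $Z(w)\equiv1\pmod4$.
\end{corollary}

\begin{proof}
If $A_{ij}=-1$, then $\{p,q\}=\{v(j),v(j+1)\}$ gives one of the forbidden configurations. So $A$ is a permutation matrix, as was shown by Canary \cite{can}. Then $B=A$, and the sum in Theorem~\ref{thm:mod4} equals $2n-2$.
\end{proof}

For the permutation in Figure~\ref{fig:195}, on the other hand, the sum equals $24$, so $Z(w)\equiv3\pmod4$. We confirm this by a direct count in Example~\ref{ex:195}.

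\subsection{Almost every integer is a count}

Let $w\in S_n$ with $1<w(1),w(n)<n$. A \emph{history} for $w$ is a sequence $U_1,\dots,U_{n-1}$ of subsets of $[n]$ with $|U_1|=n-2$ such that, for $2\le i\le n-1$, we have $w(i)\notin U_{i-1}$, and $U_i$ is obtained from $U_{i-1}$ by
\begin{itemize}
\item deleting one element less than $w(i)$, unless $w(i)=1$,
\item deleting one element greater than $w(i)$, unless $w(i)=n$, and
\item inserting $w(i)$.
\end{itemize}
We think of placing rooks row by row. The deleted elements are the positions of the rooks in row $i$, and $U_i$ is the set of columns whose current down word is still free. Put $P=[n]\setminus U_1$ and $Q=U_{n-1}$; both sets have two elements. They are the columns that must receive a rook above row $2$ and below row $n-1$, respectively.

\begin{lemma}\label{lem:binary}
Let $H$ be the set of columns strictly on one chosen side of column $w(1)$, and let $H'$ be the set strictly on one chosen side of column $w(n)$. For all integers $m,m'\ge0$,
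\[
\sum_{\text{histories}}\big(|P\cap H|+2m\big)\big(|Q\cap H'|+2m'\big)\in\mathcal R.
\]
\end{lemma}

\begin{proof}
Write $m=\sum_{i=1}^kb_i2^{k-i}$ in binary, with $b_1=0$. Insert $k$ rows between rows $1$ and $2$, with black squares $p_1,\dots,p_k$ from north to south. Each $p_i$ lies in a new column outside the old grid, on the side of $H$ if $b_i=1$ and on the other side if $b_i=0$. On each side, later squares are nearer to the old grid, so the $p_i$ form a V. Make the same construction upside down between rows $n-1$ and $n$, using $m'$ and $H'$ and columns farther out. We count the rook placements on the resulting permutation grid.

Call a word of a new black square \emph{inward} if it runs through old columns or through the old rows $2,\dots,n-1$. Let $c_1<\dots<c_l$ be the new columns on the west, and let $c_{l+1}$ be the first old column. The west word of the black square in column $c_{i+1}$ meets only the inward down words in columns $c_1,\dots,c_i$. By induction, it must be matched with the one in column $c_i$. The same happens on the east. We delete all of these forced pairs.

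The north word of $p_i$ now meets only the inward across words of $p_1,\dots,p_{i-1}$ and the word of row $1$ on its own side. We match these north words in order. The first must take the word of row $1$ on the side opposite to $H$. Let $\mathsf H$ be the other word of row $1$. At each later step exactly two of the across words above are unused, and $\mathsf H$ can be taken at step $i$ only if $b_i=1$.

There is exactly one way to finish without taking $\mathsf H$, and it leaves $\mathsf H$ and one inward word. There are $b_i2^{k-i}$ ways in which $\mathsf H$ is taken at step $i$, and these leave two inward words. An inward word meets all the old columns, while $\mathsf H$ meets only those in $H$. So the total number of ways to proceed and put the last two rooks in a given pair $P$ of old columns is $|P\cap H|+2m$.

The same argument applies in the south, and the rooks in the old rows $2,\dots,n-1$ form a history.
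\end{proof}

We call $|P\cap H|+2m$ and $|Q\cap H'|+2m'$ the \emph{upper} and \emph{lower weights}. The upper weight of a set $U_i$ is the sum of the upper weights of the sequences $U_1,\dots,U_i$ leading to it. Its lower weight is the analogous sum over its continuations. In the examples, we abbreviate $\{1,4,5\}$ as $145$, and so on.

\begin{example}\label{ex:213}
The northern insertion can be made on its own, and it then requires only $1<w(1)<n$. For $w=2\,1\,3$, the possible pairs $P$ are $12$ and $13$, and each determines the remaining rooks. Taking $H=\{3\}$ and $H=\{1\}$ shows that $1+4m$ and $2+4m$ lie in $\mathcal R$.
\end{example}

\begin{example}\label{ex:16}
Let $w=2\,5\,1\,3\,4$, $H=\{1\}$, and $H'=\{1,2,3\}$. Put $a=1+4m$. The set $U_2$ must avoid $1$, so it is $345$, $245$, or $235$, each with upper weight $a$. The set $U_3$ must avoid $3$, so it is $145$, $125$, or $124$, with upper weights $2a,2a,a$. Finally, $U_4$ is $34$, $35$, $13$, or $23$, with upper weights $2a,2a,3a,3a$. Hence
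\[
(1+4m)(16+20m')\in\mathcal R.
\]
\end{example}

\begin{example}\label{ex:195}
Let $w=3\,7\,1\,4\,8\,6\,2\,5$, $H=\{1,2\}$, and $H'=\{6,7,8\}$. Put $a=1+4m$ and $b=1+4m'$.

Working from the north, we find that $U_2=\{2,\dots,7\}\setminus\{y\}$ for some $2\le y\le6$, with upper weight $a+[y=2]$. This gives the upper weights of $U_3$ in the second table below.

Working from the south, we find that $U_6=\{1,6,e\}$ for some $e\in\{3,4,5,7,8\}$, with lower weight $b+[e\ge7]$. So $U_5=\{1,e,e',8\}$ for some $e<e'$ in $\{2,3,4,5,7\}$. Its lower weight is $2b+2$ if $e'=7$, is $b$ if $e=2$ and $e'\le5$, and is $2b$ otherwise. Two more steps give the following.
\[
\begin{array}{c|ccccccccc}
U_4&1245&1246&1247&1345&1346&1347&1456&1457&1467\\\hline
\text{lower}&4b&b&5b+4&6b&2b&6b+4&2b&6b+4&2b+2
\end{array}
\]
\[
\begin{array}{c|ccccc}
U_3&13567&12567&12367&12357&12356\\\hline
\text{upper}&2a+1&2a&2a&2a&a\\
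\text{lower}&10b+6&10b+6&14b+8&21b+8&13b
\end{array}
\]
The total is $123ab+56a+10b+6$. That is,
\[
195+716m+532m'+1968mm'\in\mathcal R.
\]
Every history has $7\in P$ and $2\in Q$. So when $m=m'=0$, the weights select exactly the rook placements on $\Grid{w}$ itself, and $Z(w)=195$.
\end{example}

\begin{theorem}\label{thm:density}
The set $\mathcal R$ contains every positive integer congruent to $1$ or $2$ modulo $4$, and it has natural density $1$.
\end{theorem}

\begin{proof}
The first claim is Example~\ref{ex:213}. For the second, fix a reduced residue class, and choose one residue modulo each prime $p$ in that class. Then almost every integer has the chosen residue for at least one $p$. Indeed, by the Chinese remainder theorem the exceptions have upper density at most $\prod_p(1-1/p)$, and this is $0$ by Dirichlet's theorem.

By Example~\ref{ex:195}, we have $195+4k\in\mathcal R$ whenever $k=(179+492m')m+133m'$. For each prime $p=179+492m'$, this covers all $k\ge0$ in one residue class modulo $p$. Since $\gcd(179,492)=1$, almost every integer congruent to $3$ modulo $4$ lies in $\mathcal R$.

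By Example~\ref{ex:16}, we have $4k\in\mathcal R$ whenever $k=(1+4m)(4+5m')$. Almost every $k$ has a prime factor in each reduced class modulo $20$. For such a $k$, write $k=5^ek'$ with $5\nmid k'$, and choose a prime $p\mid k'$ with $p\equiv1\pmod4$ and $p\equiv-k'\pmod5$. Then $k=(5^ep)(k'/p)$ has the required form. So almost every multiple of $4$ lies in $\mathcal R$.
\end{proof}

\section{Questions}
\label{sec:questions}

\subsection{The optimal shape}

Theorem~\ref{thm:max} reduces the extremal problem to minimizing $I$, and shows that Lebesgue measure is not a minimizer. We have not tried to optimize the layered construction in its proof.

\begin{question}
What is the value of $\sigma$? Is the minimizing permuton unique up to the symmetries of the square, and is it singular with respect to Lebesgue measure?
\end{question}

\subsection{Missing values}

Theorem~\ref{thm:density} leaves a set of density $0$ undecided. In particular, we have not proved the prediction of Lewis and Won that $4$ and $12$ are the only multiples of $4$ outside $\mathcal R$.

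\begin{question}
Does $\mathcal R$ contain all sufficiently large integers?
\end{question}

\subsection{Other sparse grids}

Both completion lemmas use the fact that every word of a permutation grid reaches the boundary.

\begin{question}
Does Theorem~\ref{thm:var} extend, with segments in place of rays, to ASMs having a bounded number of prescribed $-1$s in each row and column?
\end{question}

\end{document}
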